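# Replica-free multi-wavelength holography at the efficiency limit of a single Spatial Light Modulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a method for programming one spatial light modulator, illuminated by $N$ overlapped beams, so that every wavelength receives its own arbitrary complex field, and we determine the highest efficiency at which this is possible. The hologram is globally optimal up to an explicit error that vanishes as the number of pixels grows. With an extended phase stroke, it removes the replicas of spatial multiplexing and exceeds its efficiency of $1/N$ per colour. For 780 nm and 1064 nm light and a 3.2 µm stroke, the best replica-free efficiency that can be guaranteed for all patterns is 78% per colour. For many generic wavelengths, we find the necessary and sufficient stroke up to a factor polynomial in $N$. All results are analytical.

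## 1. Introduction

Experiments with ultracold atoms often need several colours of light at once, each with its own shape. Attractive wells, repulsive barriers and state-selective addressing beams may all have to share one viewport.

Bowman, Ireland, Bruce and Cassettari [1] met this need with one Spatial Light Modulator (SLM) and co-propagating beams. They calculate a monochromatic hologram containing one feature per wavelength, and use the scaling of the diffraction angle to overlap the features. Every colour therefore also draws the features meant for the others. These replicas must be kept away from the atoms, and they limit the design to an efficiency of $1/N$ for the weakest of $N$ colours.

A stroke of several wavelengths offers more freedom, because each colour then sees a different phase pattern. This has been exploited in static elements [2,3], and on SLMs by look-up tables [4] and gradient descent [5]. Recent work extends numerical design to four-colour surfaces [6] and to diffractive stacks with many channels [7]. None of these methods guarantees its accuracy or its distance from the optimum. Efficiency bounds are known for one wavelength [8,9] and for achromatic lenses [10,11], but we know of no matching upper and lower bounds for independent patterns at several wavelengths.

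In this paper we provide such bounds, together with holograms that reach them. We reduce the design to a convex problem for any modulator and identify the efficiency that can be guaranteed for all patterns. We evaluate it exactly for two colours over ranges of stroke, and bound it for three. Our main result is that replica-free control of $N$ generic wavelengths at efficiency $\eta$ is possible once the stroke reaches

$$H=e^{NJ(\sqrt\eta)}\,N^{O(1)},$$

where $J$ is an explicit function. Up to the polynomial factor, no hologram can manage with less, even for one spot per colour.

The following sections describe the optical model, the design method, examples at the wavelengths of [1], and the many-wavelength limit.

## 2. Optical setup

We keep the geometry of [1]: overlapped beams, one SLM and one lens. Each of the $P$ pixels is set independently to a state $h$ from a compact set, and multiplies the field of colour $j$ by $t_j(h)$. Here $t_j$ is continuous and $|t_j|\le1$. Section 3 applies to any such response, including a measured table of grey levels. An *ideal modulator* of stroke $H$ has

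$$t_j(h)=e^{2\pi i\sigma_jh},\qquad 0\le h\le H,\qquad \sigma_j=1/\lambda_j .$$

Material dispersion can be included by rescaling the $\sigma_j$.

Let $b_j(x)$ be the illumination at pixel $x\in\mathbb Z^2$, including any known aberration. We normalise it so that $\sum_x|b_j|^2=1$, and suppose that $|b_j|^2\le g/P$. A mask $y_j(x)$ gives the Fourier-plane field

$$(A_jy_j)(\nu)=P^{-1/2}\sum_x b_j(x)\,y_j(x)\,e^{-2\pi i\nu\cdot x}.$$

Its squared modulus is the fraction of the power in one resolution cell. For pixel pitch $\Delta$ and focal length $f$, the position $X$ corresponds to $\nu=\Delta X/(\lambda_jf)$. We omit the single-pixel diffraction envelope, which is common to all the holograms being compared.

The region of interest for colour $j$ is any finite set $W_j$ of sample points, and $m=\sum_j|W_j|$. We write $A$ for the combined linear map to all $m$ samples. A hologram $h(x)$ produces the fields $E=A\,t(h)$.

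The target is $U=Au$. Here $u_j$ is any mask with $|u_j|\le1$ that one would display if colour $j$ had its own modulator, for example one found by a regional algorithm [12,13]. A hologram producing $sU$ has *efficiency* $\eta=s^2$ per colour, relative to $N$ separate modulators.

## 3. Multi-wavelength hologram design

Let $K\subset\mathbb C^N$ be the convex hull of the vectors $t(h)=(t_1(h),\dots,t_N(h))$. We first allow every pixel to take any value in $K$, and solve the convex problem

$$\delta(s)=\min_{y\in K^P}\|Ay-sU\|. \tag{1}$$

For finitely many grey levels, this is a quadratic programme in the weights assigned to the levels at each pixel. We then return to physical states by Shapley–Folkman rounding [14].

**Theorem 1.** *Every hologram has $\|E-sU\|\ge\delta(s)$, and some hologram has*

$$\|E-sU\|^2\le\delta(s)^2+2g\,m^2/P^2. \tag{2}$$

*Proof.* The first statement holds because $t(h)\in K$.

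Let $y^*$ solve (1), and take an extreme point $y$ of the compact convex set $\{y\in K^P:Ay=Ay^*\}$. Suppose that more than $2m$ of the values $y(x)$ were not extreme points of $K$. Each could be moved both ways along some direction in $K$. The images of these moves in $\mathbb C^m=\mathbb R^{2m}$ would be linearly dependent, so a combination of them would move $y$ both ways without changing $Ay$. This contradicts extremality.

Hence all but at most $2m$ pixels already have values $t(h)$. Give each remaining pixel an independent random state with mean $y(x)$. The variance is at most one per colour, so each such pixel adds at most $gm/P^2$ to the expected squared error. Fixing these pixels in turn, without increasing the conditional expectation, gives (2). ∎

Thus (1) gives the trade-off between efficiency and accuracy on any hardware, including that of [1], to within the last term of (2).

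To find the efficiency available for all targets, take phases $\theta\in\mathbb T^N=(\mathbb R/\mathbb Z)^N$ and weights $w_j\ge0$ with $\sum_jw_j=1$. Define

$$F(\theta,w)=\max_h\sum_jw_j\,\mathrm{Re}\big[t_j(h)e^{-2\pi i\theta_j}\big],$$

$$r=\min_w\min_\theta F(\theta,w),\qquad \rho=\min_w\int_{\mathbb T^N}F(\theta,w)\,d\theta .$$

Clearly $r\le\rho$. The number $r$ is a one-sided analogue of a reciprocal Sidon constant [15].

The number $\rho$ describes small off-axis regions, as used in [1]. Call carrier frequencies $\nu_1,\dots,\nu_N$ *non-resonant* if no non-trivial integer combination of them lies in $\mathbb Z^2$. When the $\sigma_j$ are rationally independent, this holds for the overlapped carriers $\nu_j=\Delta X/(\lambda_jf)$ at almost every position $X$.

**Theorem 2.**

*(a) Let $s\ge0$. Then $\delta(s)=0$ for all targets, illuminations and regions if and only if $s\le r$.*

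*(b) Take a uniformly illuminated square SLM and fixed non-resonant carriers. Let $u_j(x)=\tilde u_j(x/\sqrt P)\,e^{2\pi i\nu_j\cdot x}$, with $\tilde u_j$ continuous on the unit square and $|\tilde u_j|\le1$. Let $W_j=\nu_j+W/\sqrt P$ for a fixed finite set $W$. Then there are holograms with $\|E-\rho U\|\to0$ as $P\to\infty$. Conversely, every sequence of holograms has*

$$\limsup_{P\to\infty}\ \min_j|E_j(\nu_j)|\le\rho .$$

*Proof.* (a) The support function of $K$ in the direction $(w_je^{2\pi i\theta_j})_j$ is $F(\theta,w)$. That of the polydisc $D_s=\{z:|z_j|\le s\text{ for all }j\}$ is $s$. Hence $D_s\subset K$ exactly when $s\le r$, and in that case $y=su$ solves (1) with zero error.

For the converse, take uniform illumination, $W_j=\{0\}$ and constant masks $u_j$. Then $Ay$ is an average of points of $K$, so $\delta(s)=0$ for all such masks forces $D_s\subset K$.

(b) Consider the vectors $\big(\int Y_j(\theta)e^{-2\pi i\theta_j}d\theta\big)_j$, where $Y:\mathbb T^N\to K$ is continuous. Their closure is convex. A partition of unity shows that its support function in the direction $(w_je^{2\pi i\psi_j})_j$ is $\int F(\theta+\psi,w)\,d\theta\ge\rho$. The closure therefore contains $D_\rho$.

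Divide the unit square into small squares on which $\tilde u$ and the Fourier modes indexed by $W$ are nearly constant. On each, choose $Y$ whose vector approximates the local value of $\rho\tilde u$, and put $y(x)=Y(\theta(x))$, where $\theta_j(x)=\nu_j\cdot x$. By Weyl's criterion, $\theta(x)$ equidistributes on each square as $P\to\infty$. Refining the squares and the approximations gives $\delta(\rho)\to0$, and Theorem 1 supplies the holograms.

For the converse, let $2\pi\psi_j=\arg E_j(\nu_j)$. Then

$$\sum_jw_j|E_j(\nu_j)|\le\frac1P\sum_xF(\theta(x)+\psi,w).$$

The right side tends to $\int F\,d\theta$ uniformly in $\psi$, because $F$ is continuous on a compact torus. Minimising over $w$ completes the proof. ∎

So $\rho^2$ is the exact limit for regional off-axis holograms. It cannot be beaten even for one spot per colour, with the output phases left free.

When $r>0$, we call $r^2$ the *replica-free efficiency*. If each pixel is drawn independently with mean $r\,u(x)$, the mean field is exactly $r$ times the target over the whole Fourier plane. There is no replica or extra zeroth order, and the fluctuations add a mean power of at most $1/P$ per resolution cell. Theorem 1 suppresses this noise much further in the regions of interest, which may lie on the optical axis.

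For example, take $1920\times1152$ pixels, $g=2.5$, and three regions of $50\times50$ resolution cells with $\|U_j\|^2=1/2$. At an efficiency of 0.41, attained below, (2) bounds the relative rms error of the sampled complex fields by 1%.

## 4. Two- and three-colour trapping patterns

From now on the modulator is ideal unless stated otherwise. For two colours, put

$$L=\frac1{\sigma_1+\sigma_2},\qquad \beta=\sigma_1L .$$

Let $G_n$ be the largest gap between the points $0,\beta,\dots,(n-1)\beta$ on a circle of length one.

**Theorem 3.** *For $H=nL$,*

$$\cos\pi G_n\le r\le\max\{\cos\pi G_{n+1},\,|2\beta-1|\}.$$

*Proof.* Write $\varphi_j=\sigma_jh-\theta_j$. The heights at which $\varphi_1+\varphi_2$ is an integer are spaced by $L$, so at least $n$ consecutive ones lie in $[0,H]$. From one to the next, $\varphi_1$ advances by $\beta$. At one of them, both $\varphi_1$ and $\varphi_2$ are within $G_n/2$ of an integer. This proves the lower bound.

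For the upper bound, choose $w=(1-\beta,\beta)$, so that $w_1\sigma_1=w_2\sigma_2$. Let $\theta_1=-\theta_2$ be the midpoint of a largest gap among $0,\beta,\dots,n\beta$. The derivative of $\sum_jw_j\cos2\pi\varphi_j$ with respect to $h$ is proportional to

$$\sin\pi(\varphi_1+\varphi_2)\,\cos\pi(\varphi_1-\varphi_2).$$

The first factor vanishes at $h=0,L,\dots,nL$, which include both endpoints. There the sum equals $\cos2\pi\varphi_1\le\cos\pi G_{n+1}$. Where the second factor vanishes, the sum equals $(1-2\beta)\cos2\pi\varphi_1$. ∎

The bounds coincide whenever the next point leaves a largest gap intact and $\cos\pi G_n\ge|2\beta-1|$. Since $r$ is non-decreasing in $H$, sorting the multiples of $\beta$ gives the following optimal values.

| Wavelengths (nm) | $\beta$ | Largest gap | Stroke (µm) | $r^2$ |
|---|---|---|---|---|
| 670, 1064 | 1064/1734 | $G_5=G_7=394/1734$ | 2.06–2.46 | 0.571 |
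| 670, 1064 | 1064/1734 | $G_8=G_{12}=276/1734$ | 3.29–4.52 | 0.770 |
| 670, 1064 | 1064/1734 | $G_{13}=G_{17}=158/1734$ | 5.35–6.57 | 0.920 |
| 780, 1064 | 1064/1844 | $G_7=G_{11}=284/1844$ | 3.16–4.50 | 0.784 |

The 670/1064 nm pair is the one used for the sub-diffraction-limited rings of [1], where replicas limit the design efficiency to one half.

For more colours we use a stepped surface, a construction from discrete geometry [16]. Choose a basis $z_1,\dots,z_N$ of $\mathbb Z^N$ such that $\sigma=\sum_i\alpha_iz_i$ with all $\alpha_i>0$. Choose lengths $\ell_i>0$ with $\sum_i\alpha_i\ell_i=1$, and put

$$d_i=z_i-\ell_i\sigma,\qquad \xi=\max_{S\subsetneq\{1,\dots,N\}}\Big\|\sum_{i\in S}d_i\Big\|_\infty .$$

**Theorem 4.** *Let $H\ge\sum_i\ell_i$. If $\xi\le1/2$, then $r\ge\cos\pi\xi$. For any $\xi$,*

$$\rho\ge\min_j\sum_i\alpha_i\ell_i\prod_{l\ne i}\frac{\sin\pi d_{l,j}}{\pi d_{l,j}}, \tag{3}$$

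*where $d_{l,j}$ is component $j$ of $d_l$, and a factor with $d_{l,j}=0$ is read as one.*

*Proof.* Let $\tau$ be the linear functional with $\tau(z_i)=\ell_i$, so that $\tau(\sigma)=1$. Given $\theta\in\mathbb R^N$, define

$$h(z)=\tau(z+\theta),\qquad \varphi(z)=\sigma h(z)-\theta-z .$$

For integer $z$, the vector $\varphi(z)$ gives the phase errors, in turns, of the state $h(z)$. Adding $z_l$ to $z$ raises $h$ by $\ell_l$ and subtracts $d_l$ from $\varphi$. Also, $\varphi$ vanishes on the line $\mathbb R\sigma-\theta$.

Follow this line in the direction $\sigma$, rounding its coordinates in the basis $(z_i)$ down to integers. For almost every $\theta$, the rounded point $z$ moves by one basis vector at a time. Stop when $h(z)$ first becomes non-negative, and let $z_i$ be the last step. Then $0\le h(z)<\ell_i$, and the point on the line is $z+\sum_{l\ne i}a_lz_l$ with $0\le a_l<1$.

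For every set $S$ not containing $i$, the vertex $z+\sum_{l\in S}z_l$ has its height in $[0,H]$. Its phase error is

$$\varphi=\sum_{l\ne i}\big(a_l-\mathbf 1_{l\in S}\big)d_l .$$

To bound $r$, take $S=\{l:a_l>V\}$ with $V$ uniform on $[0,1]$. Each $\varphi_j$ then has mean zero. The possible sets $S$ are nested, so $\varphi_j$ ranges over an interval of length at most $\xi$. Thus $|\varphi_j|\le1/2$ and $\mathbb E\varphi_j^2\le\xi^2/4$. The function $v\mapsto\cos(2\pi\sqrt v)$ is convex and decreasing on $[0,1/4]$, so Jensen's inequality gives $\mathbb E\cos2\pi\varphi_j\ge\cos\pi\xi$. Hence $F\ge\cos\pi\xi$ for almost every $\theta$, and for every $\theta$ by continuity.

To bound $\rho$, take $S=\{l:a_l>1/2\}$. The data $(i,h(z),a)$ determine $\theta$ through

$$\theta\equiv\sigma h(z)-\sum_{l\ne i}a_ld_l\pmod{\mathbb Z^N}.$$

For each $i$ this map has Jacobian $\alpha_i$. The maps together cover almost all of the torus with total volume $\sum_i\alpha_i\ell_i=1$, so they are one-to-one almost everywhere. For uniform $\theta$, the index $i$ therefore has probability $\alpha_i\ell_i$. Given $i$, the numbers $a_l-\mathbf 1_{l\in S}$ are independent and uniform on $[-1/2,1/2]$. Averaging $\cos2\pi\varphi_j$ gives (3). ∎

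For 670, 780 and 1064 nm, $\sigma=(1.492537,\,1.282051,\,0.939850)$ µm⁻¹. Two choices of basis are listed below. In each, $\ell_1$ is fixed by $\sum_i\alpha_i\ell_i=1$, and the entries are rounded.

| Design | $z_i$ | $\alpha_i$ (µm⁻¹) | $\ell_i$ (µm) | $d_i$ |
|---|---|---|---|---|
| I | (1,1,1) | 0.3872 | 0.776 | (−0.158, 0.005, 0.271) |
| I | (2,2,1) | 0.3422 | 1.380 | (−0.060, 0.231, −0.297) |
| I | (2,1,1) | 0.2105 | 1.080 | (0.388, −0.385, −0.015) |
| II | (1,1,1) | 0.1767 | 0.841 | (−0.256, −0.079, 0.209) |
| II | (2,2,1) | 0.1317 | 1.350 | (−0.015, 0.269, −0.269) |
| II | (5,4,3) | 0.2105 | 3.200 | (0.224, −0.103, −0.008) |

For design I, the three sums in (3) are 0.796, 0.786 and 0.849. A stroke of 3.24 µm therefore gives a regional efficiency $\rho^2>0.61$. For design II, $\xi<0.277$, so a stroke of 5.40 µm gives a replica-free efficiency $r^2>0.41$.

Both exceed the value $1/3$ for spatial multiplexing. Both inequalities also persist under small changes of wavelength, so they cover nearby rationally independent $\sigma_j$.

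## 5. Many-wavelength efficiency limit

We now ask how much stroke each additional colour costs. With $I_0$ the modified Bessel function, define

$$J(s)=\sup_{\kappa\ge0}\,[\kappa s-\ln I_0(\kappa)].$$

This is the large-deviation rate for an average of cosines of random phases. For $s\ge0$ it satisfies $J(s)\ge s^2$, and $J(s)\sim s^2$ as $s\to0$.

**Theorem 5.**

*(a) Any modulator with $M$ states satisfies $NJ(\rho)\le\ln M$. For any wavelengths, an ideal modulator with mean phase range $\Phi=2\pi H\sum_j\sigma_j/N$ satisfies*

$$NJ(\rho-1/N)\le\ln(1+N\Phi). \tag{4}$$

*(b) Fix $\eta_0<1$, and let $0<\eta\le\eta_0$ and $0<\varepsilon<1$. Draw $\sigma_1,\dots,\sigma_N$ independently and uniformly from a band of width $1/\Lambda$. There is a constant $C$, depending only on $\eta_0$, such that*

$$H\ge C\,\varepsilon^{-2}N^{7}e^{NJ(\sqrt\eta)}\,\Lambda \tag{5}$$

*implies $r\ge\sqrt\eta$ with probability at least $1-\varepsilon$.*

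The probability in (b) concerns only the wavelengths. Once these are fixed, the guarantee holds for all target patterns.

*Proof of (a).* Take $w_j=1/N$. Jensen's inequality, followed by bounding the maximum over states by a sum, gives

$$e^{\kappa N\rho}\le\int e^{\kappa NF}d\theta\le M\,I_0(\kappa)^N .$$

Optimising over $\kappa$ proves the first claim. For an ideal modulator, keep only the midpoints of $\lceil N\Phi/2\rceil$ equal subintervals of $[0,H]$. This lowers $F$ by at most $1/N$, which gives (4). ∎

For (b) we adapt the strategy used by Ordentlich, Regev and Weiss for lattice coverings [17]: reach most targets first, and then use a Kakeya bound to reach them all. We need their Corollary 2.9(i), which builds on [18].

> **Kakeya bound.** Let $p$ be prime. If $B\subset\mathbb F_p^{\,n}$ contains a translate of at least a fraction $\varepsilon'$ of all two-dimensional subspaces, then $|B|/p^n>\varepsilon'e^{-2n/p}$.

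Two additional steps are needed here. Every colour must be matched separately, rather than on average, and the random subspace must come from the wavelengths themselves.

*Proof of (b).* Write $\mathbf e(\theta)=(e^{2\pi i\theta_j})_j$, and set

$$s=\sqrt\eta,\qquad \gamma=\frac{1-\sqrt{\eta_0}}{2N},\qquad s_1=s+\gamma .$$

Constants $c,C,C_1$ depend only on $\eta_0$. The vector $\omega=\Lambda\sigma\bmod1$ is uniform on $\mathbb T^N$, and for integer $k$ the state $h=k\Lambda$ has response $\mathbf e(k\omega)$.

**Step 1: the probability of a good match.** Let

$$\Gamma=\Big\{\theta:\ \frac1N\sum_j\cos2\pi\theta_j\ge s_1\Big\},$$

and let $\mu$ be its volume. We claim that

$$\mu\ge cN^{-1/2}e^{-NJ(s)}. \tag{6}$$

Tilt the law of each phase by $e^{\kappa\cos2\pi\theta_j}$, choosing $\kappa$ so that the cosine has mean $s_1$. Since $s_1\le(1+\sqrt{\eta_0})/2$, the parameter $\kappa$ is bounded and the tilted variance is bounded away from zero.

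By the Berry–Esseen theorem, for a suitable $C_1$ and all large $N$, the sum of the cosines lies in $[Ns_1,Ns_1+C_1]$ with tilted probability at least $cN^{-1/2}$. Undoing the tilt gives $\mu\ge cN^{-1/2}e^{-NJ(s_1)-\kappa C_1}$. The derivative $J'$ is bounded in this range, so $NJ(s_1)\le NJ(s)+C$. For the remaining bounded values of $N$, the volume $\mu$ is bounded below directly. This proves (6).

By symmetry, the mean of $e^{2\pi i\theta_j}$ over $\Gamma$ is a real number $\bar s\ge s_1$ that does not depend on $j$.

**Step 2: reaching most phase combinations.** Fix an integer $M$. Call $\theta$ *good for* $\chi\in\mathbb T^N$ if the convex hull of $\{\mathbf e(k\chi):0\le k<M\}$ contains a point within $\gamma/2$ of $\bar s\,\mathbf e(\theta)$ in every coordinate.

Let $\chi$ and $\theta$ be independent and uniform. The points $X_k=k\chi-\theta$ are then uniform and pairwise independent. Put

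$$Z=\sum_{k<M}\mathbf 1_\Gamma(X_k),\qquad R_j=\sum_{k<M}\mathbf 1_\Gamma(X_k)\big(e^{2\pi iX_{k,j}}-\bar s\big).$$

We have $\mathbb EZ=M\mu$, $\operatorname{Var}Z\le M\mu$, $\mathbb ER_j=0$ and $\mathbb E|R_j|^2\le M\mu$. By Chebyshev's inequality, $Z\ge M\mu/2$ and all $|R_j|\le\gamma M\mu/4$, except with probability at most $20N/(\gamma^2M\mu)$.

When these inequalities hold, average $\mathbf e(k\chi)$ over those $k$ with $X_k\in\Gamma$. Coordinate $j$ of the average is $e^{2\pi i\theta_j}(\bar s+R_j/Z)$, so $\theta$ is good. Choosing

$$M=\big\lceil440N/(\gamma^2\varepsilon^2\mu)\big\rceil$$

makes the probability that $\theta$ is not good at most $\varepsilon^2/22$.

**Step 3: reaching a whole grid.** By Bertrand's postulate there is a prime $p$ with $6\pi/\gamma\le p\le CN$. In particular, $p\ge2(N+2)$. Expand $\omega$ in base $p$:

$$\omega=\frac{v_1}p+\frac{v_2}{p^2}+\frac{v_3+\chi}{p^3}.$$

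The vectors $v_1,v_2,v_3\in\{0,\dots,p-1\}^N$ and $\chi\in[0,1)^N$ are independent and uniform. Modulo integers, $p^3\omega\equiv\chi$. For $a,a'\in\{0,\dots,p-1\}$,

$$(a+p^2a')\,\omega\equiv\frac{av_1+a'v_3}p+\Big(\frac{av_2}{p^2}+\frac{a'\chi}p\Big)+\frac{a(v_3+\chi)}{p^3}. \tag{7}$$

The bracket does not involve $v_1$ or $v_3$, and every coordinate of the last term lies in $[0,1/p)$.

Introduce an independent uniform shift $\theta_0\in\mathbb T^N$. Let $B\subset\mathbb F_p^{N+2}$ consist of the triples $(a,a',q)$, with $q\in\mathbb F_p^N$, for which

$$\theta_0+\frac qp-\frac{av_2}{p^2}-\frac{a'\chi}p$$

is not good for $\chi$. By Step 2, the expected density of $B$ is at most $\varepsilon^2/22$. By Markov's inequality, its density is at most $\varepsilon/(4e)$ except with probability $\varepsilon/2$. In that case, the Kakeya bound shows that fewer than a fraction $\varepsilon/4$ of the two-dimensional subspaces have a translate inside $B$.

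The set $B$ is independent of $(v_1,v_3)$. The subspace spanned by $(1,0,-v_1)$ and $(0,1,-v_3)$ is uniform among $p^{2N}$ distinct subspaces. The total number of two-dimensional subspaces is

$$\frac{(p^{N+2}-1)(p^{N+1}-1)}{(p^2-1)(p-1)}\le2p^{2N}.$$

With overall probability at least $1-\varepsilon$, no translate of our subspace therefore lies inside $B$. For every $q\in\mathbb F_p^N$ there are then $a,a'$ with

$$(a,\,a',\,q-av_1-a'v_3)\notin B. \tag{8}$$

**Step 4: reaching every phase combination.** Given $\theta$, choose $q$ so that $\theta_0+q/p$ is within $1/(2p)$ of $\theta$ in every coordinate. Take $a,a'$ as in (8). Multiply the convex combination supplied by goodness, coordinate by coordinate, by $\mathbf e((a+p^2a')\omega)$.

The result is a convex combination of the responses at the heights $(a+p^2a'+p^3k)\Lambda$, all of which are below $p^3M\Lambda$. By (7), it differs from $\bar s\,\mathbf e(\theta)$ in each coordinate by at most

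$$\gamma/2+3\pi/p\le\gamma .$$

If $H\ge p^3M\Lambda$, it follows that $F(\theta,w)\ge\bar s-\gamma\ge s$ for all $\theta$ and $w$. Finally, (6) gives $p^3M\le C\varepsilon^{-2}N^{13/2}e^{NJ(s)}$, so (5) is sufficient. ∎

Fix the band and $0<\eta<1$, and take $\varepsilon=1/N$. Equations (4) and (5) show that, with probability tending to one, the least stroke giving efficiency $\eta$ satisfies

$$\ln(H/\Lambda)=NJ(\sqrt\eta)+O(\ln N).$$

The same formula holds for $r^2$ and for $\rho^2$. Arbitrary replica-free complex fields therefore cost only a polynomial factor more stroke than one off-axis spot per colour. At 50% efficiency, $J\approx0.59$, so the required stroke grows asymptotically by a factor of about 1.8 per colour.

In the range $\ln N\ll\ln(H/\Lambda)\ll N$, both efficiencies equal

$$\eta=(1+o(1))\,\frac{\ln(H/\Lambda)}N ,$$

which exceeds $1/N$ by an unbounded factor. Grey levels impose a separate ceiling: by (a), any 8-bit modulator has $\rho^2\le5.55/N$, whatever its stroke.

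Some genericity is necessary in (b). If the $\sigma_j$ are equally spaced, every response has the form $t_j=e^{2\pi i(\psi+j\psi')}$. A set of $O(N^3)$ such vectors approximates them all to within $1/N$. The proof of (a) then gives $\rho^2=O(\ln N/N)$ at every stroke.

## 6. Conclusion

We have shown how one hologram can give overlapped beams independent complex fields, with a guaranteed error and at the best possible efficiency. The replicas and the $1/N$ efficiency of [1] can both be overcome in the same optical geometry. For many generic wavelengths, the stroke required to do so is determined up to a polynomial factor.

The optimality of Theorem 1 holds on any modulator, but the gains over $1/N$ shown here need a longer stroke than that of [1]. Phase ranges of up to $10\pi$ have been reported in the visible [4], which is comparable to our shortest example. The other examples call for thicker devices or a second imaged pass over the same pixels. The factor $N^7$ in (5) has not been optimised, so Section 4 is the better guide for a few colours. Our model also neglects coupling between neighbouring pixels, which an experimental test would have to address.
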